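# Progressive fragments of PCTL: exponential models, EXPTIME-completeness, and the limit of decidability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chodil and Kučera proved that every progressive fragment of PCTL has doubly exponential models and a finite satisfiability problem in 2-EXPSPACE. Under a weaker hypothesis we obtain singly exponential models and an EXPTIME algorithm, and we prove corresponding lower bounds. We also show that two small extensions of their fragments are undecidable. This settles the satisfiability problem for the fragment $F_q,G_1,\vee$, left open by Křetínský and Rotar.

## 1. Known and new results

We consider the PCTL formulas
$$\varphi::=p\mid\neg p\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid F_{\rhd r}\varphi\mid G_{\rhd r}\varphi,$$
where $\rhd\in\{\ge,>\}$ and $r\in[0,1]$. The constraints $\ge0$ and $>1$ are excluded, and $=1$ means $\ge1$. Models are finite or countable labelled Markov chains.

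A *path formula* $\Phi$ is $F\psi$ or $G\psi$, and $\psi$ is its *body*. Let $\mathbb P_s(\Phi)$ be the probability that a run from $s$ satisfies $\psi$ at some position, respectively every position, the first included. The *probabilistic* formula $P(\Phi)\rhd r$, written $F_{\rhd r}\psi$ or $G_{\rhd r}\psi$ above, holds at $s$ if $\mathbb P_s(\Phi)\rhd r$.

Inputs are strings with rational bounds in binary. We write $|\varphi|$ for the size of the syntax tree and $a$ for the number of distinct subformulas.

### Previous results

Chodil and Kučera [1, Theorem 1] proved that every finitely satisfiable formula of a *progressive* fragment has a model with at most $a^{a^{a+5}}$ states, and that finite satisfiability for the fragment is in 2-EXPSPACE. The journal version [2] presents the method more abstractly. I know of no better bounds.

Their four example fragments are generated by $\wedge$, $\vee$ and $F_{\rhd r}$ from the literals and the following $G$-formulas.

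- $\mathcal L_1$: $G_{\rhd r}\psi$, where $\psi$ contains no $F$.
- $\mathcal L_2$: $G_{=1}\psi$, where $\psi$ is *simple*, meaning that it contains no $G$ and no $F_{=1}$.
- $\mathcal L_3$: $G_{=1}\psi$ and $G_{=1}\rho$, where $\psi$ is simple and $\rho::=\rho\wedge\rho\mid\rho\vee\rho\mid F_{\rhd r}\psi\ (r<1)\mid G_{=1}\psi\mid G_{=1}\rho$.
- $\mathcal L_4$: $G_{=1}\psi$, where the only temporal operators in $\psi$ are $F_{>0}$ and $G_{=1}$.

Qualitative PCTL is EXPTIME-complete [6], while finite satisfiability for full PCTL is undecidable [4]. With arbitrary constraints on both $F$ and $G$, finite satisfiability is undecidable and general satisfiability is $\Sigma^1_1$-hard [5].

Křetínský and Rotar [3] decided several fragments and left open the fragment $F_q,G_1,\vee$, in which every $G$ is $G_{=1}$. To my knowledge it has remained open.

### New results

Section 2 defines *weakly progressive* fragments. They include all progressive fragments, and $\mathcal L_1,\dots,\mathcal L_4$.

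**Theorem 1.** Let $\mathcal L$ be weakly progressive.

1. Every finitely satisfiable $\varphi\in\mathcal L$ has a model with $2^{O(|\varphi|^3\log|\varphi|)}$ states, in which each strongly connected component is a simple cycle with at most $|\varphi|$ states and at most one exit state.
2. Finite satisfiability for $\mathcal L$ is in EXPTIME.

In terms of $a$, the model has $2^{2^{O(a)}}$ states. If inputs may share subformulas, the problem is in 2-EXPTIME.

**Theorem 2.** There is a progressive fragment for which finite satisfiability is EXPTIME-complete, and which contains, for every $N$, a finitely satisfiable formula of size $O(N)$ whose models all have at least $2^N$ states. Both statements also hold for each of $\mathcal L_1,\dots,\mathcal L_4$.

So the complexity class in Theorem 1 is optimal, and the size bound is optimal up to the polynomial in the exponent. Optimality is not claimed for the parameter $a$.

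**Theorem 3.** Finite satisfiability is $\Sigma^0_1$-complete, and general satisfiability is $\Sigma^1_1$-hard, for

- (a) $\mathcal L_2$ with $F_{=1}$ also allowed in $\psi$;
- (b) $\mathcal L_3$ with literals also allowed as formulas $\rho$.

Hence the same holds for $F_q,G_1,\vee$, which contains both classes.

**Sources of ideas.** The loop construction and the use of Carathéodory's theorem come from [1], and our rank is a reweighting of the progress measure defined there. The smaller models alone would give only EXPSPACE. To reach EXPTIME we use linear programming, with Balas's homogenisation [7] and an elimination procedure like that for Horn linear constraints [8].

Protecting configurations from averaging by making them extreme points is an idea of [4, 5]. The stack encoding is from [10]. Folding is in the spirit of [11, 12], and repeated squaring is used as in Savitch's theorem.

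## 2. Progressive fragments

We recall the definitions of [1]. For a finite set $X$ of formulas, let $\mathrm{sub}(X)$ be its set of subformulas. Let $p(X)$ be the set of path formulas $\Phi$ such that some $P(\Phi)\rhd r$ belongs to $X$.

For $s\models X$, the closure $C_s(X)$ is the least superset of $X$ that contains:

- both conjuncts of each of its conjunctions;
- those disjuncts of its disjunctions that hold at $s$;
- those bodies of its $F$-formulas that hold at $s$.

The set $UC_s(X)$ is obtained from $C_s(X)$ by replacing each member $P(\Phi)\rhd r$ with $P(\Phi)\ge\mathbb P_s(\Phi)$. The operator $UC_s$ is idempotent.

A *fragment* is a set of formulas closed under subformulas and under changing the outermost constraint. We only ever change the bound of a formula true at $s$ to its exact probability at a state reachable from $s$. This never alters $G_{=1}\psi$, so no closure under changes is needed for such formulas.

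Put
$$\deg_s(X)=\{G\psi\in p(\mathrm{sub}(X)) : s\not\models G_{=1}\psi\}.$$
This set can only shrink along a path. Let $\mathrm{cf}_s(X)$ consist of those $F\psi\in p(X)$ such that $s\not\models\psi$ and some state $t$ reachable from $s$ satisfies $\psi$ and has $\deg_t(X)=\deg_s(X)$. We call such a $t$ a *witness*.

A set of formulas is *locally consistent* if it contains no complementary literals, contains both conjuncts of each of its conjunctions, and contains a disjunct of each of its disjunctions.

Let $L_0,\dots,L_m$ be locally consistent subsets of $\mathrm{sub}(X)$. Let $\Delta$ consist of the following members of $\bigcup_jL_j$:

- all $G$-formulas;
- all $F_{\rhd r}\psi$ with $\psi\notin\bigcup_jL_j$;
- all $F_{=1}\psi$ that lie in some $L_i$ with $\psi\notin\bigcup_{j\ge i}L_j$.

The sequence is a *progress loop* for $(s,X)$ if its sets are distinct and the following hold.

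- **(P1)** $X\subseteq L_e$ for some $e$.
- **(P2)** The body of each $G$-formula in the loop lies in every $L_j$.
- **(P3)** $s\models\Delta$, and $s\not\models\psi$ for all $F\psi\in p(\Delta)$.
- **(P4)** $\mathrm{cf}_s(\Delta)\subseteq\mathrm{cf}_s(X)$.

A fragment $\mathcal L$ is *progressive* if such a loop exists whenever $s$ is a state of a finite chain, $s\models X$, and $X=UC_s(X)\subseteq\mathcal L$. For *weakly progressive*, we drop distinctness and require (P4) only when $\deg_s(\Delta)=\deg_s(X)$.

**Lemma 4.** The fragments $\mathcal L_1,\dots,\mathcal L_4$ are weakly progressive.

*Proof.* Close $X$ under the rules of $C_s$ and under taking bodies of $G$-formulas. The resulting set $K$ is locally consistent, and $s\models K$.

In each loop below, $L_0\supseteq K$. Call an $F$-formula *old* if it lies in $C_s(X)$ and occurs only in $L_0$. An old formula in $\Delta$ holds at $s$. Its body is outside $K$, so it fails at $s$. Its path formula lies in $p(C_s(X))=p(X)$. Thus old formulas violate neither (P3) nor the weak form of (P4).

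For $\mathcal L_1$, use the loop consisting of $K$ alone. All its $F$-formulas are old.

For $\mathcal L_3$, and hence $\mathcal L_2$, let $R$ be the set of $\rho$-formulas in $K$. Start with $K$. For each $t$ reachable from $s$, append the union of $R$ and the simple formulas of $\mathrm{sub}(X)$ true at $t$. Every $G$-formula of the loop lies in $K$. Its body is in $R$, or is simple and true at every such $t$, which gives (P2). Every simple $F$-formula of the loop has its body in the loop, so it is not in $\Delta$. The other $F$-formulas are old.

For $\mathcal L_4$, call a formula *qualitative* if it uses only $F_{>0}$ and $G_{=1}$. For each $t$ reachable from $s$ with $\deg_t(X)=\deg_s(X)$, let $Q_t$ be the set of qualitative formulas of $\mathrm{sub}(X)$ true at $t$. Use $K\cup Q_s$ followed by all the $Q_t$. Every probabilistic formula of this loop holds at $s$, and (P2) follows. If a qualitative $F_{>0}\psi$ lies in $\Delta$, then $\psi$ fails at all these $t$, including $s$. So $F\psi$ has no witness when $\deg_s(\Delta)=\deg_s(X)$. The other $F$-formulas are old. ∎

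## 3. Proof of Theorem 1

Fix $\varphi$. Put $\Sigma=\mathrm{sub}(\varphi)$, $\Pi=p(\Sigma)$ and $k=|\Pi|$. Let $n$ be the number of occurrences of temporal operators in $\varphi$, and put
$$h=(k+1)(kn+1).$$

### Certificates

A *pattern* consists of locally consistent sets $T_0,\dots,T_m\subseteq\Sigma$ with $m\le k$, an entry index $e\le m$, and a flag *open* or *closed*. For $\Phi\in\Pi$, a vector $x\in[0,1]^\Pi$ *justifies* $P(\Phi)\rhd r$ at position $i$ if one of the following holds.

- **(J1)** $\Phi=G\psi$, the body $\psi$ lies in every $T_j$, and $x(\Phi)\rhd r$.
- **(J2)** $\Phi=F\psi$ and $x(\Phi)\rhd r$.
- **(J3)** $\Phi=F\psi$, the body $\psi$ lies in some $T_j$, and either $j\ge i$, or $r<1$, or the pattern is closed.

A pair $x,y\in[0,1]^\Pi$ is *admissible* for the pattern if:

- for every $i$, the vector $x$ justifies at $i$ every probabilistic formula in $T_i$;
- $x$ justifies at $e$ every formula $P(\Phi)\ge y(\Phi)$ with $y(\Phi)>0$;
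- when the pattern is closed, $x(F\psi)=0$ for all $F\psi\in\Pi$.

Think of $x$ and $y$ as lower bounds on the probabilities at the exit and at the entry of a loop.

A *certificate* is a finite tree whose nodes carry a pattern and an admissible pair. Leaves are closed. Inner nodes are open, and their $x$ is coordinatewise at most a convex combination of the vectors $y$ of their children. It is a certificate *for $\varphi$* if $\varphi\in T_e$ at the root.

**Lemma 5.** A certificate for $\varphi$ of height at most $h$ yields a model of the shape stated in Theorem 1, with at most $(k+2)^{h+1}$ states.

*Proof.* By Carathéodory's theorem we may keep at most $k+1$ children of each node.

Replace each node by a path $\ell_0\to\dots\to\ell_m$ of probability-one transitions, labelling $\ell_i$ with the atoms in $T_i$. At a leaf, $\ell_m$ returns to $\ell_0$ with probability 1. At an inner node it returns with probability $1-\varepsilon$. With the remaining probability it moves to the entry states of the children, according to the convex coefficients. Choose $\varepsilon\in(0,1)$ so that $1-\varepsilon$ exceeds every number below 1 that is a bound in $\Sigma$ or a coordinate of $y$. The size and shape are as claimed.

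We show that $\ell_i\models T_i$ and $\mathbb P_{\ell_e}(\Phi)\ge y(\Phi)$. Use induction on the tree and, within a node, on formulas. Local consistency handles literals and Boolean connectives. It remains to show that a formula justified at $i$ holds at $\ell_i$, given that its body $\psi$ holds at every $\ell_j$ with $\psi\in T_j$.

An open loop is left almost surely, and the child entered is distributed according to the convex coefficients. So (J1) and (J2) give $\mathbb P_{\ell_i}(\Phi)\ge x(\Phi)$. In a closed loop, (J1) gives probability 1 and (J2) cannot occur. Under (J3), $\ell_j$ is reached with probability 1, or with probability at least $1-\varepsilon>r$. ∎

**Lemma 6.** If $\varphi$ lies in a weakly progressive fragment $\mathcal L$ and has a finite model, then it has a certificate of height at most $h$.

*Proof.* Work in the finite model. Consider pairs $(s,X)$ with $s\models X=UC_s(X)\subseteq\mathcal L$, such that each member of $X$ lies in $\Sigma$ or has the form $P(\Phi)\ge r$ with $\Phi\in\Pi$.

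Let $\omega(\Phi)\le n$ be the number of occurrences of temporal operators in $\Phi$, and extend $\omega$ additively to sets. Define
$$\mathrm{rk}(s,X)=(kn+1)\,|\deg_s(X)|+\omega(\mathrm{cf}_s(X))<h.$$
Let $y_{s,X}(\Phi)=\mathbb P_s(\Phi)$ for $\Phi\in p(X)$, and $y_{s,X}(\Phi)=0$ otherwise.

We construct a certificate whose root has $y=y_{s,X}$ and $X\cap\Sigma\subseteq T_e$. Its height will be 0 if $s$ lies in a bottom strongly connected component, and at most $\mathrm{rk}(s,X)+1$ otherwise.

*Bottom case.* Let $t_0=s$. For each $F\psi\in\Pi$ whose body holds somewhere in the component, choose one such state. This gives $t_0,\dots,t_m$ with $m\le k$. Take the closed pattern $T_i=\{\psi\in\Sigma:t_i\models\psi\}$ with $e=0$. Let $x$ be 1 on $G$-formulas and 0 on $F$-formulas.

Every state of the component is visited almost surely. So $G\psi$ has positive probability only if $\psi$ holds throughout the component. Hence (J1) and (J3) make $(x,y_{s,X})$ admissible.

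*General case: the root.* Take a loop $L_0,\dots,L_m$ for $(s,X)$. Keep position $e$ and, for each $F\psi\in\Pi$, the last position containing $\psi$, if there is one. Intersect the retained sets with $\Sigma$. All proper subformulas of members of $X$ lie in $\Sigma$, so the result is a pattern, which we declare open.

Let $x(\Phi)=\mathbb P_s(\Phi)$ on $p(\Delta)$, and $x(\Phi)=0$ elsewhere. Every probabilistic formula of a retained $L_i$ is justified at that position. For members of $\Delta$ this follows from (P2) and (P3), and the others satisfy (J3). Since $X\subseteq L_e$, the pair $(x,y_{s,X})$ is admissible.

*The children.* Let $B$ be the set of states that lie in a bottom component or satisfy the body of some $F\psi\in p(\Delta)$. It is reached from $s$ almost surely. Let $p_t$ be the probability that $t$ is the first state of $B$ visited. For $p_t>0$, put
$$X_t=UC_t\big(\{P(\Phi)\ge\mathbb P_t(\Phi):\Phi\in p(\Delta),\ \mathbb P_t(\Phi)>0\}\big).$$
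If a run satisfies $\Phi\in p(\Delta)$, so does its suffix from the first visit to $B$. Hence $x\le\sum_tp_t\,y_{t,X_t}$. By induction on the rank, it now suffices to prove $\mathrm{rk}(t,X_t)<\mathrm{rk}(s,X)$ when $t$ is not in a bottom component.

We have $\deg_t(X_t)\subseteq\deg_t(\Delta)\subseteq\deg_s(\Delta)\subseteq\deg_s(X)$. If some inclusion is strict, the rank drops, because its second summand is at most $kn$. So suppose all four sets are equal.

The set $H=\{F\psi\in p(\Delta):t\models\psi\}$ is nonempty. By (P3), with witness $t$, it is contained in $\mathrm{cf}_s(\Delta)$. Consider $F\xi\in\mathrm{cf}_t(X_t)$, so that $t\not\models\xi$.

- If $F\xi\in p(\Delta)$, then $F\xi\in\mathrm{cf}_s(\Delta)\setminus H$, by (P3) and with the same witness.
- Otherwise the closure reached an occurrence of $F\xi$ by descending into the body of some $F\psi\in H$. Such a descent never passes through an $F$-operator whose body fails at $t$. Occurrences chosen in this way for different $F\xi$ inside the same $F\psi$ are therefore disjoint subtrees. Their total weight is at most $\omega(F\psi)-1$.

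Using (P4), we conclude that
$$\omega(\mathrm{cf}_t(X_t))\le\omega(\mathrm{cf}_s(\Delta))-|H|<\omega(\mathrm{cf}_s(X)).$$
This completes the construction.

Apply it to a state $s\models\varphi$ and $X=UC_s(\{\varphi\})$. If $\varphi$ is not probabilistic, then $\varphi\in T_e$. If $\varphi$ is $P(\Phi)\rhd r$, then $y(\Phi)\rhd r$, so $\varphi$ is justified at $e$ and can be added to $T_e$. ∎

### Finding a certificate

**Lemma 7.** The existence of a certificate for $\varphi$ of height at most $h$ is decidable in time $2^{O(a(k+1)h)}$ times a polynomial in the input length.

*Proof.* There are $2^{O(a(k+1))}$ patterns. Consider all sequences $\sigma$ of between 1 and $h+1$ patterns, in which the first has $\varphi\in T_e$ and all but possibly the last are open. Introduce variables $\lambda_\sigma\ge0$ and $x_\sigma,y_\sigma\in[0,\lambda_\sigma]^\Pi$, and require:

1. The $\lambda_\sigma$ of the sequences of length one sum to 1.
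2. If $\sigma$ ends in an open pattern, then $\lambda_\sigma=\sum_\pi\lambda_{\sigma\pi}$ and $x_\sigma\le\sum_\pi y_{\sigma\pi}$. Empty sums are 0.
3. If $\lambda_\sigma>0$, then $(x_\sigma/\lambda_\sigma,\ y_\sigma/\lambda_\sigma)$ is admissible for the last pattern of $\sigma$.

We spell out requirement 3, omitting the subscript. A probabilistic formula of $T_i$ is justified always, or never, or exactly when $x(\Phi)/\lambda\rhd r$. The second case gives $\lambda=0$. The third gives $x(\Phi)\ge r\lambda$ and, if $\rhd$ is strict, also
$$\lambda>0\ \Rightarrow\ x(\Phi)-r\lambda>0.$$
The requirement on $y(\Phi)$ is vacuous, or $y(\Phi)=0$, or $y(\Phi)\le x(\Phi)$, with one exception. If the pattern is open, $\Phi=F\psi$, and $\psi$ occurs but only before position $e$, the requirement is
$$\lambda-x(\Phi)>0\ \Rightarrow\ \lambda-y(\Phi)>0.$$
Closed patterns add the equations $x(F\psi)=0$. So the system consists of a rational polytope and implications $f>0\Rightarrow g>0$, where $f$ and $g$ are linear forms that are nonnegative on the polytope.

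A solution gives a certificate: choose a sequence of length one with $\lambda>0$, keep its extensions with $\lambda>0$, and normalise.

Conversely, take a certificate and weight each node by the product of the convex coefficients on the path to it. Sum the weighted triples $(1,x,y)$ over all nodes with the same pattern sequence. The constraints expressing requirement 3 are preserved by nonnegative linear combinations, so this is a solution.

To solve the system, repeat the following step while the polytope is nonempty: if some implication has $\max g=0<\max f$ on the current polytope, add the equation $f=0$. No solution is lost, and each implication is used at most once.

If the process ends with a nonempty polytope, average an arbitrary point of it with one maximiser of each $g$. At this average, every implication has $g>0$ or $f=0$, so it is a solution. Linear programming is in polynomial time [9], so the procedure is polynomial in the size of the system. ∎

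Theorem 1 follows from Lemmas 5–7, because $a$, $k+1$ and $n$ are at most $|\varphi|$. The statements in terms of $a$ follow from $k\le a$ and $n\le2^a$. ∎

## 4. Passing vectors between states

Both lower bounds use one gadget. It stores vectors in the probabilities of a state's eventual outcomes.

Fix $d\ge1$. A *condition* $\Theta(v,u,w)$ on $v,u,w\in[0,1]^d$ is a positive Boolean combination of strict or non-strict linear inequalities, with nonzero integer coefficient vectors and rational right-hand sides.

Put $D=2d+1$, and define $e_1(v)=(0,v,\mathbf 0)$ and $e_2(v)=(1,\mathbf 0,v)$ in $[0,1]^D$. Let $\kappa$ be a sufficiently large integer. It depends only on the coefficients of the conditions in use, not on their right-hand sides. Put $\delta=1/(9D\kappa)$.

The *colours* are atomic propositions $(i,\ell,\pm,j)$, with *bank* $i\in\{0,1\}$, *register* $\ell\in\{1,\dots,D\}$, a sign, and $j\in\{1,\dots,\kappa\}$. For a colour $c$, put
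$$\gamma_c=G_{=1}\Big(c\wedge\bigwedge_{c'\ne c}\neg c'\Big),\qquad\mu_s(c)=\mathbb P_s(F\gamma_c).$$
The formulas $\gamma_c$ persist along paths and exclude one another. So the events $F\gamma_c$ are disjoint and unaffected by deleting a finite prefix of a run. In particular, for a nonempty set $E$ of colours, the formula
$$[E\rhd r]:=F_{\rhd r}\bigvee_{c\in E}\gamma_c$$
says that $\mu_s(E)\rhd r$.

For $y,y'\in[0,1]^D$, let $\nu_i(y,y')$ be the distribution that gives each colour of register $\ell$ the following mass.

| | sign $+$ | sign $-$ |
|---|---|---|
| bank $i$ | $2\delta(1+y_\ell)$ | $2\delta(2-y_\ell)$ |
| bank $1-i$ | $\delta(1+y'_\ell)$ | $\delta(2-y'_\ell)$ |

Bank $i$ has total mass $2/3$, and bank $1-i$ has total mass $1/3$.

**Lemma 8.** There is a positive Boolean combination $\mathrm{Loc}_i[\Theta]$ of formulas $[E\rhd r]$ with $0<r<1$ that holds at $s$ exactly when
$$\mu_s=\nu_i\big(e_j(v),\ \tfrac12e_1(u)+\tfrac12e_2(w)\big)\tag{1}$$
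for some $j\in\{1,2\}$ and some $(v,u,w)$ satisfying $\Theta$. For fixed $d$ and $\kappa$, it is computable in polynomial time.

Equation (1) determines $v$, which we call the *value* of $s$.

*Proof.* In bank $i$, require mass at least $2\delta$ for each colour, and at least $6\delta$ for each pair of opposite signs in the same register. In bank $1-i$, use the bounds $\delta$ and $3\delta$.

Each such pair extends to a partition of all colours into such pairs, and the lower bounds of this partition sum to 1. So all pair bounds are equalities. The requirements therefore say exactly that $\mu_s=\nu_i(y,y')$ for some $y,y'\in[0,1]^D$.

Write $y=(y^0,y^1,y^2)$ in blocks of sizes $1,d,d$, and likewise $y'$. It remains to express:

- $(y^0=0\wedge y^2=\mathbf 0)\vee(y^0=1\wedge y^1=\mathbf 0)$;
- $y'^0=\frac12$, and all coordinates of $y'$ are at most $\frac12$;
- $\Theta(y^1+y^2,\,2y'^1,\,2y'^2)$.

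Consider one inequality $\sum_\ell a_\ell y_\ell+\sum_\ell b_\ell y'_\ell\rhd\theta$. Form $E$ by taking, for each register $\ell$, $|a_\ell|$ colours of bank $i$ with the sign of $a_\ell$, and $2|b_\ell|$ colours of bank $1-i$ with the sign of $b_\ell$.

Then $\mu_s(E)$ is $2\delta$ times the left-hand side plus a rational constant. So the inequality is equivalent to $\mu_s(E)\rhd r$ for a rational $r$. Since $\delta\le\mu_s(E)\le1-\delta$, we may replace $r$ by the nearest point of $[\delta/2,1-\delta/2]$. ∎

**Lemma 9.** Suppose $s\models\mathrm{Loc}_i[\Theta]$, with $v,u,w$ as in (1). Suppose that, with probability at least $1/2$, a run from $s$ reaches a set $T$ of states satisfying $\mathrm{Loc}_{1-i}[\Theta']$. Then $u$ and $w$ lie in the convex hull of the values of the states in $T$.

*Proof.* Let $p_t$ be the probability that $t$ is the first state of $T$ visited. For every colour $c$ we have $\mu_s(c)\ge\sum_tp_t\mu_t(c)$. Summing over bank $1-i$ gives
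$$\tfrac13\ge\tfrac23\sum_tp_t\ge\tfrac13.$$
Hence $\sum_tp_t=1/2$, and equality holds for every colour of that bank. Let $j_t,v_t$ be the data of $t$ in (1). The equalities give
$$\tfrac12e_1(u)+\tfrac12e_2(w)=\sum_t2p_t\,e_{j_t}(v_t).$$
The first coordinate shows that $\sum_{j_t=1}4p_t=\sum_{j_t=2}4p_t=1$. The other coordinates give $u=\sum_{j_t=1}4p_tv_t$ and $w=\sum_{j_t=2}4p_tv_t$. In finite dimension, a countable convex combination of a bounded set of points lies in its convex hull. ∎

**Lemma 10.** Consider a finite or countable set of nodes, each with a parity $i\in\{0,1\}$ and a triple $(v,u,w)$. Suppose that each node is either *terminal*, or has $u$ and $w$ given as finite convex combinations of the vectors $v$ of nodes of the opposite parity, called its *children*.

Then there is a chain with two states $(z,1),(z,2)$ for each node $z$, and one bottom two-state cycle for each colour, such that:

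- $(z,j)$ satisfies (1) for the parity and triple of $z$;
- if $z$ is not terminal, $(z,j)$ moves to states of the children of $z$ with probability $1/2$.

*Proof.* Label the cycle of colour $c$ with $\{c\}$ and $\{c,o\}$, where $o$ is a fresh proposition. Node states carry no colour. For a node state $s$, let $\nu^s$ be the right-hand side of (1).

Suppose $u=\sum_{z'}\alpha_{z'}v_{z'}$ and $w=\sum_{z'}\beta_{z'}v_{z'}$. Move from $s$ to $(z',1)$ with probability $\alpha_{z'}/4$, and to $(z',2)$ with probability $\beta_{z'}/4$. Terminal nodes have no such moves. Denote these probabilities by $q(s,t)$. Move from $s$ to the cycle of $c$ with probability
$$\nu^s(c)-\sum_tq(s,t)\,\nu^t(c).$$
At a nonterminal node, this number is 0 on bank $1-i$, by the choice of $q$. On bank $i$ it is at least $2\delta-\frac12\cdot2\delta>0$. Thus all transition probabilities are nonnegative, and they sum to 1.

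By construction, $\mu_s-\nu^s=\sum_tq(s,t)(\mu_t-\nu^t)$, and $\sum_tq(s,t)\le1/2$. Taking suprema of absolute values gives $\mu_s=\nu^s$. ∎

## 5. Encoding machines

Put $\mathrm{gap}(x,m)=m-x^2$, a concave function. Let $\mathcal K$ be the convex set of points of $[0,1]^2$ with nonnegative gap, and write $\hat x=(x,x^2)$. Strict convexity of $x^2$ gives:

**(E)** If $\hat x$ is a convex combination, with positive coefficients, of points of $\mathcal K$, then all these points equal $\hat x$.

Define a convex relation on $[0,1]^2$ by
$$\mathrm{fold}((x,m),(x',m'))\iff x'\ge2x-1,\quad x'\ge1-2x,\quad m'=4m-4x+1.$$
With $f(x)=|2x-1|$, it has two properties.

**(F1)** It implies $\mathrm{gap}(x',m')\le4\,\mathrm{gap}(x,m)$, because $x'^2\ge(2x-1)^2$.

**(F2)** It relates $\hat x$ to $\widehat{f(x)}$. If $2^Mx$ is an integer, then $f^j(x)=1$ for all $j>M$.

We use machines with two stacks over $\{1,3\}$. A transition changes the control state and either pushes a symbol, pops a specified symbol, tests a stack for emptiness, or leaves both stacks alone. Such machines simulate Turing machines and two-counter machines with linear overhead.

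Encode a stack $b_1b_2\dots b_l$, top first, by $x=\sum_jb_j4^{-j}$. Then $x=0$ for the empty stack, and $x\in[b/4,(b+1)/4)$ when the top symbol is $b$. Pushing $b$ acts on $\hat x$ by the injective affine map
$$A_b(x,m)=\Big(\frac{x+b}4,\ \frac{m+2bx+b^2}{16}\Big),$$
which divides the gap by 16.

The *code* $\langle\alpha\rangle\in[0,1]^g$ of a configuration $\alpha$ consists of a *control part*, the unit vector of its control state, and two *stack pairs* $\hat x_1,\hat x_2$.

For $z,z'\in[0,1]^g$, let $\mathrm{Fold}(z,z')$ say that fold holds on both stack pairs. Let $\mathrm{Step}(z,z')$ be the disjunction, over all transitions, of the following linear equations:

- the control parts are the unit vectors of the source and target states;
- the affected stack pair satisfies $(x',m')=A_b(x,m)$ for a push, $(x,m)=A_b(x',m')$ for a pop, and $(x,m)=(x',m')=(0,0)$ for an emptiness test;
- unaffected stack pairs are unchanged.

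In a pop from a code, $x'\in[0,1]$ forces the top symbol to be $b$. Therefore:

**(S)** $\mathrm{Step}(\langle\alpha\rangle,z')$ holds exactly when $z'$ is the code of a successor of $\alpha$.

## 6. Proof of Theorem 2

Given conditions $\Theta_1,\dots,\Theta_H$, define
$$\chi_0=\mathrm{Loc}_0[v_1\ge0],\qquad\chi_j=\mathrm{Loc}_{j\bmod2}[\Theta_j]\wedge F_{\ge1/2}\,\chi_{j-1},$$
$$W_0=[0,1]^d,\qquad W_j=\mathrm{conv}\{v:\Theta_j(v,u,w)\text{ for some }u,w\in W_{j-1}\}.$$

In any chain, let $Z_j$ be the set of values of the states satisfying $\chi_j$. For $j\ge1$, Lemma 9 gives:
$$\text{every }v\in Z_j\text{ satisfies }\Theta_j(v,u,w)\text{ for some }u,w\in\mathrm{conv}\,Z_{j-1}.\tag{2}$$
Hence $Z_j\subseteq W_j$.

Conversely, if $W_H\ne\emptyset$, unfolding its definition gives a finite tree of nodes as in Lemma 10, with terminal nodes at level 0. In the resulting chain, the states of level $j$ satisfy $\chi_j$. So **$\chi_H$ is finitely satisfiable exactly when $W_H\neq\emptyset$.**

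### EXPTIME-hardness

Fix a deterministic two-stack machine that decides an EXPTIME-complete language in exponential time and idles forever once it accepts.

Given an input, let $\alpha_0$ be the initial configuration. Choose $N$, polynomial in the input length, such that the initial stacks have height at most $2^N$, and the input is accepted exactly when the machine is in its accepting state after $2^N$ steps. During these steps the stacks have height at most $2^{N+1}$.

Let $d=2g$ and write $v=(v^-,v^+)$, so that each $W_j$ is a binary relation on $[0,1]^g$. Let Sq be the condition
$$v^-=u^-\ \wedge\ u^+=w^-\ \wedge\ w^+=v^+.$$
Compositions of convex relations are convex, so $\Theta_j=\mathrm{Sq}$ gives $W_j=W_{j-1}\circ W_{j-1}$. Use the following conditions, in order.

1. $\mathrm{Fold}(v^-,v^+)$.
2. $N+3$ copies of Sq.
3. $\mathrm{Step}(v^-,v^+)$, and $u^-=v^-$, and both stack pairs of $u^+$ equal $(1,1)$.
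4. $N$ copies of Sq.
5. $u^-=\langle\alpha_0\rangle$, and the control part of $u^+$ is the unit vector of the accepting state.

After item 2, the relation is the $2^{N+3}$-th power of Fold. Let $S$ be the relation after item 3.

By (F1), every generating pair $(z,z')$ of $S$ has both stack pairs of $z$ in $\mathcal K$. Unit vectors are extreme points of the cube. Hence, by (E), (S) and determinism, $(\langle\alpha\rangle,z')\in S$ implies that $z'$ is the code of the successor of $\alpha$.

Conversely, $S$ contains each of the first $2^N$ steps of the computation. Indeed, the stack numbers have denominators dividing $2^{2^{N+2}}$, so (F2) applies.

After item 4, the relation is $S^{2^N}$. Thus $W_H\ne\emptyset$ exactly when the input is accepted. Since $d$ and $\kappa$ are fixed and $H=2N+6$, the formula $\chi_H$ is computable in polynomial time.

### Large models

Keep the same $d$, and choose one $\kappa$ for both constructions. Now constrain only the first two coordinates of each vector and ignore the others. Use the following conditions, in order.

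1. $v=(1,1)$.
2. $2N+1$ copies of $\mathrm{fold}(v,u)$.
3. $N$ copies of $u=A_1(v)\wedge w=A_3(v)$.
4. $u=(0,0)$.

Here $H=3N+3$ and $|\chi_H|=O(N)$. By (F2), $W_{2N+2}$ contains $\hat x$ for every stack of height $N$. Hence $(0,0)\in W_{3N+2}$, and $\chi_H$ is finitely satisfiable.

By (F1) and the effect of $A_b$ on the gap, $W_j\subseteq\mathcal K$ for $1\le j<H$. In any model, (2) and (E) give $(0,0)\in Z_{3N+2}$. Applying them $N$ more times shows that $Z_{2N+2}$ contains $\hat x$ for all $2^N$ stacks of height $N$. Different values belong to different states, so the model has at least $2^N$ states.

### The fragments

Both families use $G$ only in the formulas $\gamma_c$, whose bodies are propositional. So they lie in each of $\mathcal L_1,\dots,\mathcal L_4$. Lemma 4 and Theorem 1 give the EXPTIME upper bounds.

Let $\mathcal H\subseteq\mathcal L_1$ be the least fragment containing both families. We check that it is progressive in the original sense. Take the one-set loop of Lemma 4, and let $F\xi\in\mathrm{cf}_s(\Delta)$.

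The body $\xi$ cannot be $\bigvee_{c\in E}\gamma_c$, since a witness would satisfy one of these $\gamma_c$ while $s$ satisfies none. So $\xi$ is some $\chi_j$, which contains every $\gamma_c$. Then $\deg_s(\Delta)=\deg_s(X)$, and the weak form of (P4) gives $F\xi\in\mathrm{cf}_s(X)$. Thus (P4) holds in full. ∎

## 7. Proof of Theorem 3

Take a nondeterministic two-stack machine with initial configuration $\alpha_0$ and a set of *marked* control states. Call an infinite computation *recurrent* if it visits marked states infinitely often. The existence of a recurrent computation is $\Sigma^1_1$-hard, already for two-counter machines ([13]; see also [5]).

Let $d=g+1$ and write $v=(z_v,\tau_v)$, where $\tau_v$ is a clock. Let $\Theta(v,u,w)$ require $\mathrm{Fold}(z_v,z_w)$ together with one of the following.

- *Idle:* the control part of $z_v$ is zero.
- *Active:* $\mathrm{Step}(z_v,z_u)$, and $\tau_v>0$, and either $z_v$ has a marked control state or $\tau_u\ge2\tau_v$.

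With fresh propositions $p_0,p_1$, put
$$\Psi=p_0\wedge\mathrm{Loc}_0[z_v=\langle\alpha_0\rangle]\wedge G_{=1}\bigwedge_{i=0,1}\Big(\neg p_i\vee\big(\mathrm{Loc}_i[\Theta]\wedge F_{\ge1/2}\,p_{1-i}\big)\Big).$$

**A model gives a recurrent computation.** Let $s\models\Psi$. Let $Z$ be the set of values of the states that are reachable from $s$ and satisfy $p_0$ or $p_1$. By Lemma 9, every $v\in Z$ satisfies $\Theta(v,u,w)$ for some $u,w\in\mathrm{conv}\,Z$.

Fix one of the two stacks, and let $\eta\ge-1$ be the infimum of its gap over $Z$. By concavity and (F1), every $v\in Z$ satisfies
$$\eta\le\mathrm{gap}(w)\le4\,\mathrm{gap}(v).$$
Hence $\eta\le4\eta$, so $\eta\ge0$. All stack pairs of points of $Z$ therefore lie in $\mathcal K$.

The set $Z$ contains a point $(\langle\alpha_0\rangle,\tau_0)$. Suppose $v=(\langle\alpha_j\rangle,\tau_j)\in Z$. This point is active, so by (S) we have $z_u=\langle\alpha_{j+1}\rangle$ for a successor $\alpha_{j+1}$ of $\alpha_j$.

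Write $u$ as a convex combination of points of $Z$ with positive coefficients. By (E) and the extremality of unit vectors, each of these points has first component $\langle\alpha_{j+1}\rangle$. Choose one whose clock $\tau_{j+1}$ is at least $\tau_u$.

This defines an infinite computation. Its clocks lie in $(0,1]$ and at least double at every unmarked configuration. So it is recurrent.

**A recurrent computation gives a model.** Let $\alpha_0,\alpha_1,\dots$ be recurrent. Put $\tau_j=2^{-l}$, where $l\ge0$ is least such that $\alpha_{j+l}$ is marked.

For a point $v$ with stack pairs $\hat x_1,\hat x_2$, let $v^\flat$ have zero control part, zero clock, and stack pairs $\widehat{f(x_1)},\widehat{f(x_2)}$. Let $Z$ be the closure of $\{(\langle\alpha_j\rangle,\tau_j):j\ge0\}$ under $v\mapsto v^\flat$.

For each $v\in Z$ put $w=v^\flat$. If $v$ is idle, put $u=w$. Otherwise choose $j$ with $v=(\langle\alpha_j\rangle,\tau_j)$ and put $u=(\langle\alpha_{j+1}\rangle,\tau_{j+1})$. In both cases $\Theta(v,u,w)$ holds.

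Apply Lemma 10 to the nodes $Z\times\{0,1\}$, and label the states of parity $i$ with $p_i$. The result is a model of $\Psi$. If the computation is eventually constant, then $Z$ is finite by (F2), and so is the model.

**Consequences.** Satisfiability of the formulas $\Psi$ is $\Sigma^1_1$-hard. Now take a deterministic machine that idles in its halting state, and mark only that state. If it halts, $\Psi$ has a finite model. Otherwise $\Psi$ has no model. So finite satisfiability is $\Sigma^0_1$-hard. It belongs to $\Sigma^0_1$ because the existence of a model of a given size is decidable [1, Appendix B].

**The classes (a) and (b).** Replace every $\gamma_c$ in $\Psi$ by the atom $c$. The resulting formula $\Psi^\circ$ belongs to $\mathcal L_2$, because all bounds in Lemma 8 are below 1. Define
$$\Gamma_{\mathrm a}=\Big(F_{=1}\bigvee_c\gamma_c\Big)\wedge G_{=1}\bigwedge_c\Big(\neg c\vee\big(F_{=1}(c\wedge o)\wedge F_{=1}(c\wedge\neg o)\big)\Big),$$
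$$\Gamma_{\mathrm b}=G_{=1}\bigwedge_c(\neg c\vee\gamma_c).$$
Then $\Psi^\circ\wedge\Gamma_{\mathrm a}$ lies in class (a), and $\Psi^\circ\wedge\Gamma_{\mathrm b}$ lies in class (b).

Suppose $s$ satisfies $\Gamma_{\mathrm a}$ or $\Gamma_{\mathrm b}$. We claim that, from every state reachable from $s$, the events $Fc$ and $F\gamma_c$ agree almost surely. This is immediate for $\Gamma_{\mathrm b}$. Under $\Gamma_{\mathrm a}$, almost every run that visits $c$ does so infinitely often, and almost every run reaches some $\gamma_{c'}$. Together these force $c'=c$.

Hence $s\models\Psi$ if and only if $s\models\Psi^\circ$. The models constructed by Lemma 10 satisfy both $\Gamma_{\mathrm a}$ and $\Gamma_{\mathrm b}$. So both reductions apply to both classes. ∎
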